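\documentclass[10pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\ZZ}{\mathbf Z}
\newcommand{\NN}{\mathbf N}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\FF}{\mathbf F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\m}{\mathfrak m}
\newcommand{\oM}{\overline M}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\Log}{\mathcal Log}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\dlog}{\operatorname{dlog}}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem*{thmA}{Theorem \ref{pointth}}
\newtheorem*{thmB}{Theorem \ref{optimalth}}
\newtheorem*{thmC}{Theorem \ref{nbhdth}}
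\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{example}[subsubsection]{Example}
\newtheorem{remark}[subsubsection]{Remark}

\title{Charts of Logarithmically Regular Morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Molcho and Temkin characterized log regular morphisms $X\to Y$ of locally Noetherian log schemes by the existence of regular charts. We determine how far this criterion extends. At a point, it suffices that one of $X$ and $Y$ be Noetherian, or satisfy a weaker chain condition, and the regular charts are exactly those on which $\dlog$ is injective. With no hypothesis the criterion is false. On neighborhoods, regular charts always exist after a smooth cover of an explicit relative dimension $r$. For a locally Noetherian $Y$, an \'etale cover suffices for all excellent $X$ if and only if the residue fields of $Y$ are $F$-finite. In all other cases, including characteristic zero, $r$ is optimal.
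\end{abstract}

\maketitle

\section{Introduction}

\subsection{Charts and log regularity}
A morphism $f\colon X\to Y$ of fine log schemes is \emph{log regular} if the induced map from $X$ to Olsson's stack $\Log_Y$ is regular, see \cite{Ols} and \cite[\S5.1]{MT}. In practice one works with this notion through charts. Fix a chart $P\to M_Y$. A chart $P\to Q$ for $f$ gives a morphism
\[
X\to Y_P[Q]=Y\times_{\Spec\ZZ[P]}\Spec\ZZ[Q],
\]
and we call the chart \emph{regular} (at $x$) if this morphism is regular (at $x$). We call it \emph{tame} at $x$ if it is injective and the torsion of $Q^\gp/P^\gp$ has order invertible in $k(x)$.

Extending Kato's criterion for log smoothness \cite[Theorem~3.5]{Kato}, Molcho and Temkin proved the following \cite[Theorem~5.2.8]{MT}. If $X$ and $Y$ are both locally Noetherian, then $f$ is log regular at $x$ if and only if \'etale locally it has a chart which is tame and regular at $x$, and in this case every chart neat at $x$ is regular at $x$. In this form the criterion enters the resolution of morphisms \cite{ATW} and the logarithmic Radu--Andr\'e theorem \cite{Tak}. We are not aware of a more general version.

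Kato's criterion has no Noetherian hypotheses, and it produces a chart which is smooth on a whole \'etale neighborhood. One would like the criterion for log regularity to have both features. We show that in general it has neither, and we find the sharp substitute for each.

\subsection{Main results}
Call a ring \emph{nearly Noetherian} if its prime ideals satisfy the ascending chain condition and every quotient ring has $T$-nilpotent nilradical (Definition~\ref{nndef}). Noetherian rings are nearly Noetherian. Put
\[
r(x)=\dim_{k(x)}\bigl(\oM^\gp_{X/Y,\bar x}\otimes k(x)\bigr).
\]

\begin{thmA}
Assume that at least one of the rings $\cO_{X,x}$ and $\cO_{Y,f(x)}$ is nearly Noetherian. Then $f$ is log regular at $x$ if and only if it has Noetherian log fibers at $x$ and, \'etale locally, a chart $P\to Q$ which is tame and regular at $x$. In this case an injective chart is regular at $x$ if and only if
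\[
\dlog\colon (Q^\gp/P^\gp)\otimes k(x)\to\Omega^{\log}_{X/Y}\otimes k(x)
\]
is injective, and the least rank of $Q^\gp/P^\gp$ for such a chart is $r(x)$.
\end{thmA}

The condition on log fibers is part of the definition of log regularity, and it is automatic when $\cO_{X,x}$ is Noetherian. So the theorem contains that of \cite{MT}, and allows either $X$ or $Y$ to be arbitrary. Among conditions on the base which are inherited along morphisms with Noetherian fibers, ours is the weakest possible.

\begin{thmB}
The local rings of a scheme $S$ are nearly Noetherian if and only if, for every $Y$ with locally Noetherian fibers over $S$, every log regular $X\to Y$ has \'etale locally around each point an injective chart regular at that point.
\end{thmB}

For a valuation ring no base change is needed: the criterion holds over it exactly when it has no nonzero idempotent prime (Corollary~\ref{valcor}). For instance, it fails over the ring of integers of $\mathbf C_p$.

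We then turn to neighborhoods. The wording of \cite{MT} can be read as asserting that the chart is regular on an \'etale neighborhood of $x$, whereas the proof gives regularity at $x$. The stronger reading turns out to be false even for excellent schemes over $\QQ$. Call a field $k$ \emph{$F$-finite} if it has characteristic $p>0$ and $[k:k^p]<\infty$.

\begin{thmC}
Any log regular morphism $X\to Y$ has a tame regular chart on a smooth neighborhood of $x$ of relative dimension $r(x)$. If $X$ is quasi-excellent and the residue fields of $Y$ are $F$-finite, an \'etale neighborhood suffices. If $Y$ is locally Noetherian and some residue field is not $F$-finite, then for every value of $r(x)$ there is an example with $X$ excellent in which no smaller relative dimension suffices.
\end{thmC}

\subsection{Conventions and notations}
All log schemes are fine. A chart $P\to M_Y$ is fixed, and all charts for $f$ extend it. Neighborhoods of $X$ carry the pulled back log structure.

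As in \cite{MT}, a morphism of schemes is \emph{regular} if it is flat with locally Noetherian, geometrically regular fibers. It is \emph{regular at $x$} if its restriction to $\Spec\cO_{X,x}$ is regular, which is the meaning used in the proof of \cite[Lemma~5.2.1]{MT}. Regularity is preserved by base changes locally of finite type, is smooth local on the source, and is unaffected by composing with an \'etale morphism of targets. A composition of regular morphisms is regular provided that its fibers are locally Noetherian. We say that $f$ has \emph{Noetherian log fibers at $x$} if $\Spec\cO_{X,x}\to\Log_Y$ has locally Noetherian fibers.

A Noetherian ring is \emph{J-2} if every algebra of finite type over it has open regular locus. Quasi-excellent rings are J-2 by definition.

\section{Nearly Noetherian rings}

\subsection{The definition}
Following Bass \cite{Bass}, an ideal is \emph{$T$-nilpotent} if for every sequence $a_1,a_2,\dots$ of its elements some product $a_1\cdots a_n$ vanishes. Such an ideal kills a nonzero element of every nonzero module. Indeed, otherwise we could start from any $m\ne0$ and choose the $a_i$ successively with $a_n\cdots a_1m\neq0$.

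\begin{definition}\label{nndef}
A ring $A$ is \emph{nearly Noetherian} if
\begin{enumerate}
\item[(N1)] every ascending chain of prime ideals of $A$ stabilizes, and
\item[(N2)] for every ideal $I$ the nilradical of $A/I$ is $T$-nilpotent.
\end{enumerate}
\end{definition}

The name is ad hoc. Conditions of this kind are familiar from the theory of Gabriel dimension \cite{GR}. We prove the few facts about them that we need.

\begin{lemma}\label{chainlem}
Let $a_1,a_2,\ldots\in A$. Suppose that for each $n$ there are primes $\p_{1,n}\subset\dots\subset\p_{n+1,n}$ with $a_i\in\p_{i+1,n}\setminus\p_{i,n}$ for $i\le n$. Then \textup{(N1)} fails.
\end{lemma}
\begin{proof}
Fix a non-principal ultrafilter on $\NN$, and let $\p_i$ consist of those $a$ for which $\{n: a\in\p_{i,n}\}$ belongs to it. The $\p_i$ form an ascending chain of primes, and $a_i\in\p_{i+1}\setminus\p_i$.
\end{proof}

Call a nonzero module \emph{directed} if the annihilators of its nonzero elements form a directed set under inclusion. If there is a largest such annihilator, it is prime.

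\begin{lemma}\label{directedlem}
A ring $A$ is nearly Noetherian if and only if every directed $A$-module has a largest annihilator. In this case, any nonzero left exact additive functor $F$ from $A$-modules to abelian groups which commutes with filtered colimits is nonzero on some residue field $k(\p)$.
\end{lemma}
\begin{proof}
Let $A$ be nearly Noetherian and let $N$ be directed. Let $\cF$ be the set of ideals killing some nonzero element of $N$. It is closed under finite sums, so its union $\mathfrak a$ is an ideal. By (N2) it is closed under taking radicals. We must show that $\mathfrak a\in\cF$.

Suppose not, and put $J_1=\sqrt0$. Given a radical ideal $J_i$ killing $m\neq0$, choose $a_i\in\mathfrak a$ with $a_im\ne0$. Both $(J_i:a_i)$ and $(a_i)$ lie in $\cF$, hence so does
\[
J_{i+1}=\sqrt{(J_i:a_i)+(a_i)}.
\]
If a prime $\p$ contains $J_{i+1}$, then $a_i$ is nonzero in the reduced ring $(A/J_i)_\p$. So $\p$ contains a prime which contains $J_i$ but not $a_i$. Descending in this way from a prime containing the proper ideal $J_{n+1}$, we obtain chains as in Lemma~\ref{chainlem}, a contradiction.

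For the rest of the proof assume only that directed modules have largest annihilators. Given $F$, take $0\ne z\in F(N)$. By Zorn's lemma there is a maximal submodule $N'$ such that $z$ survives in $F(N/N')$, and we replace $N$ by $N/N'$. By left exactness, $z\in F(N_1)$ for every nonzero submodule $N_1\subset N$. Any two nonzero submodules $N_1,N_2$ meet, since otherwise $N$ embeds in $N/N_1\oplus N/N_2$ and $z=0$. Thus $N$ is directed, so it contains some $A/\p$, and $0\ne F(A/\p)\subset F(k(\p))$.

It remains to deduce (N1) and (N2). If $\p_1\subsetneq\p_2\subsetneq\cdots$, then $\bigoplus A/\p_i$ is directed with no largest annihilator. Suppose next that $a_1,a_2,\ldots\in A/I$ are nilpotent and all products $a_1\cdots a_n$ are nonzero. Then
\begin{equation}\label{bassmodule}
J=\varinjlim\bigl(A/I\xrightarrow{a_1}A/I\xrightarrow{a_2}\cdots\bigr)
\end{equation}
is a nonzero flat $A/I$-module all of whose fibers vanish. This contradicts the previous paragraph, applied to the ring $A/I$ and the functor $J\otimes-$.
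\end{proof}

\begin{lemma}\label{permlem}
Let $A\to B$ be a ring homomorphism.
\begin{enumerate}
\item If $A$ is nearly Noetherian and all rings $B\otimes_Ak(\p)$ are Noetherian, then $B$ is nearly Noetherian.
\item If $B$ is nearly Noetherian and faithfully flat over $A$, then $A$ is nearly Noetherian.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) A directed $B$-module $N$ is directed over $A$, so it has a largest $A$-annihilator $\p$. The $B$-submodule $N_1$ of elements killed by $\p$ is nonzero and torsion free over $A/\p$. The $B$-annihilators of its nonzero elements are therefore contracted from the Noetherian ring $B\otimes_Ak(\p)$, and there is a maximal one. Any larger annihilator of an element of $N$ contains $\p$. So this one is maximal for $N$ as well, and by directedness it is the largest.

(2) Condition (N2) descends because $A/I\to B/IB$ is injective. Suppose that $\p_1\subsetneq\p_2\subsetneq\cdots$ in $A$, and choose $a_i\in\p_{i+1}\setminus\p_i$. Every finite part of the chain lifts to $B$ by surjectivity and going down, so Lemma~\ref{chainlem} contradicts (N1) for $B$.
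\end{proof}

\subsection{The Jacobian criterion}
We write $H_1(A,B,-)$ for Andr\'e--Quillen homology. By Andr\'e's theorem \cite{And}, a homomorphism $A\to B$ of Noetherian rings is regular if and only if
\begin{equation}\label{hone}
H_1(A,B,k(\q))=0\quad\text{for all primes }\q\subset B.
\end{equation}
A regular homomorphism of arbitrary rings also satisfies \eqref{hone}, because flat base change identifies this group with $H_1(k(\p),B\otimes_Ak(\p),k(\q))$ for $\p=\q\cap A$.

The next result extends \cite[Lemma~5.2.1]{MT}. The proof given there starts from the flatness of $\Omega_{B/A}$, whereas we only have \eqref{hone} at our disposal.

\begin{proposition}\label{jacprop}
Let $A\to B$ be a regular local homomorphism of local rings, one of which is nearly Noetherian, and let $k$ be the residue field of $B$. Let $A\to C\to B$ be a factorization with $C$ smooth over $A$. If $\Omega_{C/A}\otimes k\to\Omega_{B/A}\otimes k$ is injective, then $C\to B$ is regular.
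\end{proposition}
\begin{proof}
By Lemma~\ref{permlem} both $A$ and $B$ are nearly Noetherian. As $C$ is locally \'etale over a polynomial ring, we may assume that $C=A[T_1,\dots,T_n]$. Let $t_i\in B$ be the image of $T_i$, put $\Omega=\Omega_{B/A}$, and let $\delta\colon B^n\to\Omega$ be given by the $dt_i$.

\emph{Step 1: $\delta\otimes k(\q)$ is injective for every prime $\q\subset B$.} Otherwise, by (N1), there is a maximal $\q$ for which this fails. Clearing denominators and renumbering, we get a relation $\sum b_i\,dt_i=0$ in $\Omega/\q\Omega$ with $b_1\notin\q$. Since $\delta\otimes k$ is injective, $b_1$ is not a unit. Let $\q'$ be a minimal prime over $\q+(b_1^2)$, and put $D=(B/(\q+(b_1^2)))_{\q'}$. The map $\delta\otimes k(\q')$ is injective by the choice of $\q$. The maximal ideal of $D$ is $T$-nilpotent by (N2) and Lemma~\ref{permlem}, so every nonzero $D$-module contains a copy of $k(\q')$.

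By Zorn's lemma there is an ideal $D'\subset D$ maximal among those for which $\delta\otimes D'$ is injective. If $D'\ne D$, choose $D''\supset D'$ with $D''/D'\cong k(\q')$. By \eqref{hone} the sequence
\[
0\to\Omega\otimes D'\to\Omega\otimes D''\to\Omega\otimes k(\q')\to0
\]
is exact, so $\delta\otimes D''$ is injective, contrary to maximality. Hence $\delta\otimes D$ is injective, and our relation gives $b_1=0$ in $D$. Thus $b_1^2$ divides $b_1$ in the local domain $(B/\q)_{\q'}$. This is impossible, as $b_1$ is a nonzero non-unit there.

\emph{Step 2: $k(\p)[T]\to B\otimes_Ak(\p)$ is regular for every prime $\p\subset A$.} Both rings are Noetherian. By the Jacobi--Zariski sequence and \eqref{hone}, the group $H_1$ of this map with coefficients in $k(\q)$ is the kernel of $\delta\otimes k(\q)$. So Step~1 and Andr\'e's theorem apply.

\emph{Step 3: $B$ is flat over $C$.} The Koszul complex of the elements $T_i-t_i\in B[T]$ is a finite resolution of $B$ by flat $C$-modules. Let $d$ be the flat dimension of $B$ over $C$. The functor $\Tor^C_d(B,-)$ is nonzero and left exact, and $C$ is nearly Noetherian. By Lemma~\ref{directedlem} there is a prime $\mathfrak r\subset C$ with $\Tor^C_d(B,k(\mathfrak r))\neq0$. Put $\p=\mathfrak r\cap A$. The Koszul resolution commutes with $-\otimes_Ak(\p)$, so this group equals $\Tor_d^{k(\p)[T]}(B\otimes_Ak(\p),k(\mathfrak r))$. Step~2 now gives $d=0$.

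The fibers of $C\to B$ are fibers of the maps in Step~2, so $C\to B$ is regular.
\end{proof}

For Noetherian $A$, fiber criteria for flatness in the spirit of Step~3 can be found in \cite{HNS}.

\section{The chart criterion at a point}

\subsection{Minimal charts and twists}
For an injective chart $P\to Q$ put $\Lambda=Q^\gp/P^\gp$. This group surjects onto $\Gamma=\oM^\gp_{X/Y,\bar x}$. We call the chart \emph{minimal} at $x$ if $\Lambda\otimes k(x)\to\Gamma\otimes k(x)$ is bijective. Neat charts, those with $\Lambda=\Gamma$, are minimal. Neat charts need not exist \'etale locally, but minimal ones do, by Kato's construction in the proof of \cite[Theorem~3.5]{Kato}.

\begin{lemma}\label{minlem}
Any morphism $f$ has, \'etale locally around $x$, a chart which is minimal and tame at $x$. For any chart minimal at $x$, the map $\dlog\colon\Lambda\otimes k(x)\to\Omega^{\log}_{X/Y}\otimes k(x)$ is injective.
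\end{lemma}
\begin{proof}
Put $M=M_{X,\bar x}$ and $r=r(x)$. Choose $r$ elements of $M^\gp$ which give a basis of $\Gamma\otimes k(x)$. They define $\theta\colon H_0=P^\gp\oplus\ZZ^r\to M^\gp$, and the cokernel of $H_0\to\oM^\gp$ is a finite group $\bigoplus_{j=1}^l\ZZ/n_j$ with all $n_j$ invertible in $k(x)$. Units of $\cO_{X,\bar x}$ have $n_j$-th roots, so its generators lift to $b_j\in M^\gp$ with $n_jb_j=\theta(h_j)$ for some $h_j\in H_0$. Extend $\theta$ by $e_j\mapsto b_j$ to
\[
H=(H_0\oplus\ZZ^l)/\langle n_je_j-h_j\rangle\supset H_0.
\]
Then $H\to\oM^\gp$ is onto. By \cite[Lemma~2.10]{Kato}, $Q=\theta^{-1}(M)$ gives a chart on an \'etale neighborhood, and $Q^\gp=H$. The group $\Lambda$ is an extension of $\bigoplus\ZZ/n_j$ by $\ZZ^r$, so the chart is minimal and tame.

The residue map $\Omega^{\log}_{X/Y}\otimes k(\bar x)\to\Gamma\otimes k(\bar x)$ kills ordinary differentials and sends $\dlog m$ to $m\otimes1$. For a minimal chart its composition with $\dlog$ is bijective, which proves the second claim.
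\end{proof}

\subsubsection{The twisted chart}\label{twistsec}
Let $P\to Q$ be a global injective chart for $f$, and let $h\colon X\to Z=Y_P[Q]$ be the induced map. The group $G=\Spec\ZZ[\Lambda]$ acts on $Z$. We write $\chi^q$ for the character attached to $q\in\Lambda$, and put
\[
h'\colon X'=X\times G\to Z,\qquad (x,g)\mapsto g\cdot h(x).
\]
With the log structure pulled back from $X$, this is the map induced by a chart $P\to Q$ for $X'\to Y$. For $x\in X$ put $x'=(x,1)$. This twist goes back to Kato's treatment of log flatness, see the proof of \cite[Theorem~IV.4.1.7]{Ogus}.

\begin{lemma}\label{twistlem}
Keep the notation of \S\ref{twistsec}.
\begin{enumerate}
\item If $f$ is log regular (at $x$), then $h'$ is regular (at $x'$).
\item If the chart is tame at $x$, then $Z\to\Log_Y$ is smooth near $h(x)$.
\item There is an isomorphism $\Omega_{X'/Z}\otimes k(x')\cong\Omega^{\log}_{X/Y}\otimes k(x)$ sending $\dlog\chi^q$ to $-\dlog q$.
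\item The map $h$ is regular at $x$ if and only if $(h',\mathrm{pr}_G)\colon X'\to Z\times G$ is regular at $x'$.
\end{enumerate}
\end{lemma}
\begin{proof}
The map $[Z/G]\to\Log_Y$ is representable and \'etale by \cite[Corollary~5.25]{Ols}, and $h'$ is the base change of $X\to[Z/G]$ along the $G$-torsor $Z\to[Z/G]$. This gives (1) and (2).

Since $h'$ is strict, $\Omega_{X'/Z}$ is the cokernel of
\[
h'^*\Omega^{\log}_{Z/Y}=\cO_{X'}\otimes\Lambda\longrightarrow\Omega^{\log}_{X'/Y}=\mathrm{pr}_X^*\Omega^{\log}_{X/Y}\oplus(\cO_{X'}\otimes\Lambda),
\]
where $q\mapsto(\dlog q,q)$. This gives (3).

Finally, $(h',\mathrm{pr}_G)$ differs from $h\times\mathrm{id}_G$ by the automorphism $(z,g)\mapsto(gz,g)$ of $Z\times G$. Each of $h$ and $h\times\mathrm{id}_G$ is a base change of the other, along the unit section and the projection respectively. This gives (4).
\end{proof}

\subsection{The criterion}

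\begin{theorem}\label{pointth}
Let $f\colon X\to Y$ be a morphism of fine log schemes and $x\in X$. Assume that at least one of $\cO_{X,x}$ and $\cO_{Y,f(x)}$ is nearly Noetherian.
\begin{enumerate}
\item The morphism $f$ is log regular at $x$ if and only if it has Noetherian log fibers at $x$ and, \'etale locally around $x$, a chart $P\to Q$ which is tame and regular at $x$. The least possible rank of $\Lambda$ is then $r(x)$.
\item Let $f$ be log regular at $x$. An injective chart is regular at $x$ if and only if $\dlog\colon\Lambda\otimes k(x)\to\Omega^{\log}_{X/Y}\otimes k(x)$ is injective, and then it is tame at $x$. In particular, all charts minimal or neat at $x$ are regular at $x$.
\end{enumerate}
\end{theorem}
\begin{proof}
The hypothesis passes to \'etale neighborhoods by Lemma~\ref{permlem}. We start with (2). Put $A=\cO_{Z,h(x)}$, $C=A[\Lambda]$ and $B=\cO_{X',x'}$, and let $A\to C\to B$ be induced by $(h',\mathrm{pr}_G)$. One of $A$ and $B$ is essentially of finite type over a nearly Noetherian ring, hence is nearly Noetherian. By Lemma~\ref{twistlem}, $A\to B$ is regular, the chart is regular at $x$ if and only if $C\to B$ is regular, and $\dlog$ agrees up to sign with
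\[
\delta\colon\Lambda\otimes k(x)=\Omega_{C/A}\otimes k(x)\to\Omega_{B/A}\otimes k(x).
\]
If $C\to B$ is regular, then $\delta$ is injective by \eqref{hone} and the Jacobi--Zariski sequence.

Conversely, let $\delta$ be injective. Suppose that $k(x)$ has characteristic $p>0$ and that $\Lambda$ has $p$-torsion. Then some $q\in\Lambda$ of $p$-power order is nonzero in $\Lambda\otimes k(x)$. The element $\chi^q-1$ is nilpotent in the regular local ring $B/\m_AB$, so it lies in $\m_AB$. Hence $\delta(q)=0$, a contradiction. Thus the chart is tame at $x$, so $C$ is smooth over $A$, and $C\to B$ is regular by Proposition~\ref{jacprop}.

The direct implication in (1) follows from (2) and Lemma~\ref{minlem}. For a tame chart the rank of $\Lambda$ is $\dim\Lambda\otimes k(x)\ge r(x)$, with equality for minimal charts. For the converse, $\Spec\cO_{X,x}\to Z\to\Log_Y$ is a composition of a regular and a smooth morphism by Lemma~\ref{twistlem}(2), and its fibers are locally Noetherian by assumption.
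\end{proof}

\begin{remark}
In \cite{MT} the chart $P$ may be given on an fppf neighborhood $Y'\to Y$. This case is included: apply the theorem to $X\times_YY'\to Y'$, which inherits the hypothesis by Lemma~\ref{permlem}.
\end{remark}

\begin{example}
The rank two valuation ring $V=k[t]_{(t)}+s\,k(t)[s]_{(s)}$ is regular over $k[t]$, with nonempty fibers $k$ and $k(t)[s]_{(s)}$. With the log structure given by $t$, $\Spec V$ is a non-Noetherian log regular scheme over the field $k$. With the trivial log structure it is not log regular over $k$, although $1\mapsto1+t$ is a tame regular chart with $Q=\ZZ$. So the condition on log fibers cannot be omitted.
\end{example}

\subsection{Optimality}
To rule out all charts at once, we attach to a plane something supported on its diagonal which is invisible in the closed fiber.

\begin{proposition}\label{badprop}
Let $(A,\m)$ be a local ring and $J$ a nonzero flat $A$-module. Assume that either
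\begin{enumerate}
\item[(a)] $A$ is a domain and $J\subset\m$ is an ideal with $J^2=J$, or
\item[(b)] $J\otimes_Ak(\p)=0$ for all primes $\p$.
\end{enumerate}
Give $Y=\Spec A$ the trivial log structure, with $P=0$. Then there are a log regular $X\to Y$ and a point $x\in X$ such that no chart on an \'etale neighborhood of $x$ induces a map to $Y_P[Q]$ which is flat at $x$.
\end{proposition}
\begin{proof}
Put $O=A[t_1,t_2]_{(\m,t_1,t_2)}$ and $R=A[u]_{\m A[u]}$, and make $R$ an $O$-algebra by $t_1,t_2\mapsto u$. The module $N=J\otimes_AR$ is nonzero by faithful flatness. In case (a) give it the multiplication of the ideal $JR\subset R$, and in case (b) the zero multiplication. This makes $B=O\oplus N$ an $O$-algebra with ideal $N$. The elements of $1+N$ are units, so $B$ is local. Let $X=\Spec B$, with the log structure given by $t_1,t_2$, and let $x$ be its closed point.

As in the proof of Lemma~\ref{twistlem}, log regularity can be checked after the smooth base change $\mathbb A^2\to[\mathbb A^2/\mathbb G_m^2]$. It thus amounts to regularity of
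\[
A[s_1,s_2]\to B[g_1^{\pm1},g_2^{\pm1}],\qquad s_i\mapsto g_it_i.
\]
Both $O[g^{\pm1}]$ and $R[g^{\pm1}]$ are localizations of smooth $A[s]$-algebras, namely of $A[s,g^{\pm1}]$ and $A[s^{\pm1},u^{\pm1}]$. Hence $B[g^{\pm1}]=O[g^{\pm1}]\oplus(J\otimes_AR[g^{\pm1}])$ is flat over $A[s]$. In case (a), $J\otimes k(\p)$ is $0$ if $J\subset\p$ and $k(\p)$ otherwise. So in both cases $B\otimes_Ak(\p)$ is either $O\otimes_Ak(\p)$ or $(O\times R)\otimes_Ak(\p)$. The fibers are therefore Noetherian and geometrically regular.

Now let $B'$ be the local ring of an \'etale neighborhood of $x$, and suppose that a chart induces a flat map $A[Q]\to B'$. Choose $q_1,q_2\in Q$ lifting the basis of $\oM_{X,\bar x}=\NN^2$. They map to $v_it_i$ with units $v_i\in B'$. The ring $B'[1/t_1t_2]=B'\otimes_{A[Q]}A[Q^\gp]$ is flat over $A[Q^\gp]$, and $q_1,q_2$ are linearly independent in $Q^\gp$. Hence
\begin{equation}\label{flatmap}
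A[T_1,T_2]\to B'[1/t_1t_2],\qquad T_i\mapsto v_it_i,
\end{equation}
is flat.

In case (a), let $K=\Frac A$. Since $R\otimes_AK$ is a direct factor of $B\otimes_AK$, the ring $B'[1/t_1t_2]\otimes_AK$ has a minimal prime whose residue field is finite over $K(u)$. By flatness this field contains $K(T_1,T_2)$, which is absurd.

In case (b), put $N'=NB'=N\otimes_BB'$ and $O'=B'/N'$. The ring $O'$ is essentially \'etale over $O$, and the $d(v_it_i)$ form a basis of $\Omega_{O'/A}$. So $O'$ is essentially \'etale over $A[T_1,T_2]$. As $N'^2=0$, there is an $A[T_1,T_2]$-algebra section $\sigma\colon O'\to B'$, and by \eqref{flatmap} it makes $B'[1/t_1t_2]$ flat over $O'$. The element $t_1-t_2$ is a nonzerodivisor of $O'$, so $\sigma(t_1-t_2)$ is a nonzerodivisor of $B'[1/t_1t_2]$. But it is congruent to $t_1-t_2$ modulo $N'$, so it kills $N'[1/t_1t_2]=N'\neq0$.
\end{proof}

\begin{theorem}\label{optimalth}
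For a scheme $S$ the following are equivalent.
\begin{enumerate}
\item The local rings of $S$ are nearly Noetherian.
\item Let $Y$ be any fine log scheme with a chart and with a morphism to $S$ whose fibers are locally Noetherian. Then every log regular $X\to Y$ has, \'etale locally around each point, an injective chart regular at that point.
\end{enumerate}
\end{theorem}
\begin{proof}
That (1) implies (2) follows from Lemma~\ref{permlem} and Theorem~\ref{pointth}. Conversely, let $A$ be a local ring of $S$. If (N2) fails for an ideal $I$, apply Proposition~\ref{badprop}(b) to $A/I$ and the module \eqref{bassmodule}.

Suppose that $A$ has a chain of primes $\p_1\subsetneq\p_2\subsetneq\cdots$. Dividing by $\p_1$, assume that $\p_1=0$. Choose $a_n\in\p_{n+1}\setminus\p_n$ and put
\[
b_{nj}=a_n/a_{n+1}^j,\qquad A'=A[b_{nj}:n,j\ge1]\subset\Frac A.
\]
Let $\q$ be a prime of $A$. If $a_{n+1}\in\q$, then $b_{nj}=a_{n+1}b_{n,j+1}$ vanishes in $A'\otimes_Ak(\q)$. Otherwise it lies in the image of $k(\q)$. So each fiber of $A\to A'$ is zero or a field.

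Since $a_n=a_{n+1}^2b_{n2}$, the ideal $J=\bigcup a_nA'$ is nonzero, flat and idempotent. Suppose that $J=A'$. Then some $a_n$ is invertible in $A[b_{ij}:i\le N,\ j\ge1]$ for some $N\ge n$. Composing valuations, choose a valuation ring $V\supset A$ of $\Frac A$ with a chain of primes $\q_i$ lying over $\p_i$ for $i\le N+1$. For $i\le N$ we have $a_i\in\q_{i+1}$ and $a_{i+1}^j\notin\q_{i+1}$, so $b_{ij}\in V$. But $a_n$ is not a unit of $V$. Thus $J$ is proper, and Proposition~\ref{badprop}(a) applies to the localization of $A'$ at a prime containing $J$.
\end{proof}

The theorem does not decide whether the criterion holds over one given $Y$ which is not nearly Noetherian. For valuation rings we can decide this too.

\begin{corollary}\label{valcor}
Let $V$ be a valuation ring, and give $Y=\Spec V$ the trivial log structure, with $P=0$. The conclusion of Theorem~\ref{optimalth}(2) holds for $Y$ if and only if $V$ has no nonzero idempotent prime ideal.
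\end{corollary}
\begin{proof}
Ideals of $V$ are flat, so necessity follows from Proposition~\ref{badprop}(a). Suppose that there is no such prime. The union of a strictly ascending chain of primes would be one, so (N1) holds. The radical $\p$ of a nonzero proper ideal $I$ is prime. For $a\in\p\setminus\p^2$ we have $\p^2\subset aV$, so $\p$ is nilpotent modulo $I$. Thus (N2) holds, and Theorem~\ref{pointth} applies.
\end{proof}

\section{The chart criterion on neighborhoods}

\subsection{The statement}

\begin{theorem}\label{nbhdth}
Let $Y$ be a fine log scheme with a chart $P$.
\begin{enumerate}
\item If $X\to Y$ is log regular, then every $x\in X$ has a smooth neighborhood of relative dimension $r(x)$ with a chart which is tame and regular everywhere.
\item Assume in addition that $X$ is locally Noetherian and J-2, and that all residue fields of $Y$ are $F$-finite. Then the set of points where a given injective chart is regular is open. In particular, tame regular charts exist on \'etale neighborhoods.
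\item Assume that $Y$ is locally Noetherian and has a residue field which is not $F$-finite. Then for every $r\ge1$ there are a log regular $X\to Y$ with $X$ excellent and a point $x\in X$ with $r(x)=r$, such that every smooth neighborhood of $x$ with an injective regular chart has relative dimension at least $r$.
\end{enumerate}
\end{theorem}

\subsubsection{Proof of Theorem~\ref{nbhdth}(1)}
By Lemma~\ref{minlem}, after passing to an \'etale neighborhood we have a global chart which is tame everywhere and has $\Lambda$ of rank $r(x)$. Then $X\times G\to X$ is smooth of relative dimension $r(x)$, and the twisted chart is regular by Lemma~\ref{twistlem}(1). \qed

\medskip
Conversely, if $X\to\Log_Y$ has locally Noetherian fibers and tame regular charts exist on a smooth cover of $X$, then $X\to Y$ is log regular by Lemma~\ref{twistlem}(2). So in the smooth topology the criterion needs no hypothesis on $X$ or $Y$.

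\subsection{The \texorpdfstring{$F$}{F}-finite case}
Let $O$ be a Noetherian local $\FF_p$-algebra with residue field $\kappa$, and let $b_1,\dots,b_m\in O$. We use the following standard fact.
\begin{itemize}
\item[$(*)$] The local ring $O[y_1,\dots,y_m]/(y_i^p-b_i)$ is regular if and only if $O$ is regular and the $db_i$ are linearly independent in $\Omega_{O/\FF_p}\otimes\kappa$.
\end{itemize}
Indeed, by flat descent we may assume that $O$ is regular. Let $\mathfrak n$ be the corresponding maximal ideal of $O[y]$. The quotient is regular exactly when the $y_i^p-b_i$ are independent in $\mathfrak n/\mathfrak n^2$. This space injects into $\Omega_{O[y]/\FF_p}\otimes k(\mathfrak n)$ because $\FF_p$ is perfect, and $d(y_i^p-b_i)=-db_i$.

\begin{lemma}\label{openlem}
Let $A\to B$ be a regular homomorphism, where $B$ is Noetherian and J-2 and the residue fields of $A$ are $F$-finite. For $u_1,\dots,u_n\in B$, the set $E$ of primes $\q$ such that the $du_j$ are linearly independent in $\Omega_{B/A}\otimes k(\q)$ is open.
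\end{lemma}
\begin{proof}
The set $E$ is stable under generization by Step~1 in the proof of Proposition~\ref{jacprop}. As $B$ is Noetherian, it suffices to show that for $\q\in E$ it contains a neighborhood of $\q$ in $V(\q)$. Dividing by $\q\cap A$, we may assume that $A$ is a domain and $\q\cap A=0$. Let $a_1,\dots,a_s\in A$ be a $p$-basis of $K=\Frac A$, and put
\[
B'=B[y_1,\dots,y_s,z_1,\dots,z_n]/(y_i^p-a_i,\ z_j^p-u_j).
\]
The map $\Spec B'\to\Spec B$ is a homeomorphism. The ring $B_\q$ is regular, and by \eqref{hone} the $da_i$ and $du_j$ together are independent in $\Omega_{B/\FF_p}\otimes k(\q)$. By $(*)$, $B'$ is regular at $\q$. Since $B$ is J-2, $B'$ is regular on a neighborhood of $\q$.

Let $\q'$ lie in this neighborhood, and put $O=A_{\q'\cap A}$. By $(*)$ the $da_i$ and $du_j$ are independent in $\Omega_{B/\FF_p}\otimes k(\q')$. The ring $O'=O[y]/(y_i^p-a_i)$ has a faithfully flat map to $B'_{\q'}$, so it is Noetherian and regular, hence normal. Its fraction field is $K^{1/p}$, so it contains $O^{1/p}$. Thus $O=O^p[a_1,\dots,a_s]$, and the $da_i$ generate $\Omega_{O/\FF_p}$. It follows that $\q'\in E$.
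\end{proof}

\subsubsection{Proof of Theorem~\ref{nbhdth}(2)}
Let the chart be regular at $x$. It is tame at $x$ by Theorem~\ref{pointth}(2), so after shrinking $X$ it is tame everywhere. Choose $q_1,\dots,q_n\in\Lambda$ giving a basis modulo torsion. By Theorem~\ref{pointth}(2) and Lemma~\ref{twistlem}(3), the chart is regular at a point $w$ exactly when the $d\chi^{q_j}$ are independent in $\Omega_{X'/Z}\otimes k(w')$. The map $h'$ is regular, $X'$ is J-2, and the residue fields of $Z$ are $F$-finite, being finitely generated over those of $Y$. So this condition is open by Lemma~\ref{openlem}. The last assertion follows from Theorem~\ref{pointth}(1). \qed

\subsection{The lower bound}
Let $k$ be a field which is not $F$-finite, and let $r\ge1$. We build a tower of affine spaces over $k$ in which each step has zero differential at a new point, and then localize at these points. The method of localizing at an infinite sparse set of points is Nagata's \cite[Appendix]{Nag}; Hochster \cite{Hoch} used it to produce non-open loci.

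\subsubsection{The tower}\label{towersec}
Put $W_n=\mathbb A^r_k$ for $n\ge0$, and $a_0=0\in k^r$. For $n\ge1$ we choose inductively a point $a_n=(a_{n1},\dots,a_{nr})\in k^r$ with $a_{ni}\ne a_{ji}$ for $j<n$. We then choose $\varphi_n\colon W_n\to W_{n-1}$, a product of $r$ polynomials $\varphi_{ni}$ in one variable, such that
\[
\varphi_{ni}(a_{ji})=a_{ji}\ \ (j\le n),\qquad\varphi_{ni}'(a_{ji})=1\ \ (j<n),\qquad\varphi_{ni}'(a_{ni})=0.
\]
By Hermite interpolation we can take the coefficients in the subfield generated by the coordinates of $a_1,\dots,a_n$. Each $\varphi_n$ is finite and generically \'etale. Put $\psi_n=\varphi_1\circ\dots\circ\varphi_n$, with $\psi_0=\mathrm{id}$, and $c_n=\psi_n(a_n)=\psi_{n-1}(a_n)$. We specify the $a_n$ so that the following holds.
\begin{itemize}
\item[$(**)$] The coordinates of $c_n$ are nonzero for $n\ge1$, and a nonzero polynomial over $k$ vanishes at only finitely many $c_n$.
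\end{itemize}

In characteristic zero, list the nonzero polynomials over $\QQ$ as $F_1,F_2,\dots$, with $F_1$ the product of the coordinates. Take $a_n\in\QQ^r$ with $(F_1\cdots F_n)(\psi_{n-1}(a_n))\ne0$. Expanding a polynomial over $k$ in a $\QQ$-basis of $k$ gives $(**)$.

In characteristic $p$, take the $a_{ni}$ with $n\ge1$ to be $p$-independent, which is possible as $[k:k^p]=\infty$. They are algebraically independent over $\FF_p$, so the derivative of the $i$-th component of $\psi_{n-1}$ does not vanish at $a_{ni}$. Hence in $\Omega_{k/\FF_p}$ the element $dc_{ni}$ is a nonzero multiple of $da_{ni}$ modulo the $da_{jl}$ with $j<n$. So the $c_{ni}$ are also $p$-independent, and in particular algebraically independent. Suppose that a nonzero polynomial, with coefficients in a subfield of finite transcendence degree $e$, vanishes at $N$ of the $c_n$ with $n\ge1$. Then $Nr\le e+N(r-1)$, so $N\le e$. This gives $(**)$.

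\subsubsection{The ring}
Write $k[t]=k[t_1,\dots,t_r]=k[W_0]$ and $R=\varinjlim k[W_n]$. Let $\m_j\subset R$ be the ideal of the $k$-point whose image in $W_n$ is $a_j$ for all $n\ge j$. Its image in $W_0$ is $c_j$, where $c_0=0$. Let $B$ be the localization of $R$ at the complement of $\bigcup_{j\ge0}\m_j$. The domain $R$ is integral over $k[t]$, so by $(**)$ a nonzero element of $R$ lies in only finitely many $\m_j$.

\begin{lemma}\label{exclem}
The maximal ideals of $B$ are the $\m_jB$. The ring $B$ is excellent and geometrically regular over $k$.
\end{lemma}
\begin{proof}
In characteristic $p$ put $k_0=k$. In characteristic zero let $k_0$ be generated over $\QQ$ by a transcendence basis of $k$. The tower and its marked points are defined over $k_0$, so $R=R_0\otimes_{k_0}k$. Let $I\subset R$ be an ideal contained in no $\m_j$. The same holds for $I_0=I\cap R_0$, since $R$ is integral over $R_0$ and $\m_j$ is the only prime over $\m_j\cap R_0$. Take $0\ne b\in I_0$, and take $b'\in I_0$ outside the finitely many $\m_j$ containing $b$. The values of $b,b'$ at the marked points lie in $k_0$ and never both vanish. So $b^2+b'^2$ in characteristic zero, and $b^p-a_{11}b'^p$ in characteristic $p$, is an element of $I$ lying in no $\m_j$. This proves the first claim.

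For $n>j$ the map $\varphi_n$ is \'etale at $a_j$. So $R_{\m_j}$ has the same henselization as $\cO_{W_j,a_j}$. It is therefore Noetherian and geometrically regular over $k$, and it is a G-ring by \cite[18.7.4]{EGA}. Since nonzero elements lie in finitely many maximal ideals, $B$ is Noetherian \cite[Appendix, (E1.1)]{Nag}. It is thus a regular G-ring, and it remains to prove that it is J-2.

By \cite[6.12.4]{EGA} it suffices to show that every domain $C$ finite over $B$ is generically regular, meaning that its spectrum has a nonempty regular open subscheme. If $B\to C$ is not injective, then $C$ is a semilocal G-ring, and such rings are J-2 \cite[Theorem~76]{Mat}. So let $B\subset C$. In characteristic zero, $C$ is generically \'etale over $B$ and we are done.

In characteristic $p$, for a finite purely inseparable extension $k'/k$ and a power $q$ of $p$ put
\[
B'=B\otimes_{k[t]}k'[t_1^{1/q},\dots,t_r^{1/q}].
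\]
Since $\Frac B$ is separable algebraic over $k(t)$, the rings $B'$ are domains, and their fraction fields exhaust the perfect closure of $\Frac B$. Choose $k'$ and $q$ so that the compositum $CB'$ is generically \'etale over $B'$. It is generically flat over $C$, so it suffices to show that $B'$ is generically regular.

The kernel of $\Omega_{k/\FF_p}\otimes k'\to\Omega_{k'/\FF_p}$ is finite dimensional. Hence for all but finitely many $n$ the elements $c_{n1},\dots,c_{nr}$ are $p$-independent in $k'$. For such $n$ the fiber $B'/\m_nB'=k'[y]/(y_i^q-c_{ni})$ is a field, so the flat $B$-algebra $B'$ is regular over $\m_n$. Thus all singular primes of $B'$ come from one semilocalization of $B'$. This is a semilocal G-ring and a domain, so some nonzero element of $B'$ lies in all its singular primes. Inverting this element makes $B'$ regular.
\end{proof}

\subsubsection{Proof of Theorem~\ref{nbhdth}(3)}
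On a locally Noetherian scheme, $F$-finiteness of the residue field is stable under specialization. Indeed, by the Krull--Akizuki theorem it suffices to consider a discrete valuation ring with fraction field $K$ and residue field $\kappa$, and there $[\kappa:\kappa^p]\le[K:K^p]$. So $Y$ has a generic point $\eta$ whose residue field $k$ is not $F$-finite. The ring $A=\cO_{Y,\eta}$ is Artinian.

Lift the polynomials of \S\ref{towersec} to $A$, and from now on write $W_n=\mathbb A^r_A$. Let $X$ be the localization of $\varprojlim W_n$ whose reduction is $\Spec B$, and let $x_j$ be the point $\m_jB$. Then $X$ is flat over $A$, and it is a thickening of $\Spec B$ by a finitely generated nilpotent ideal. By Lemma~\ref{exclem} it is excellent and regular over $Y$.

Give $X$ the log structure pulled back along $t\colon X\to Y\times\Spec\ZZ[\NN^r]$, whose target is log smooth over $Y$. At $x_0$ this map is regular, because all $\varphi_n$ are \'etale at $a_0$. Near $x_j$ with $j\ge1$, the $t_i$ are units by $(**)$, so $X\to Y$ is strict and regular. The $x_j$ are all the closed points of the Noetherian scheme $X$, so $X\to Y$ is log regular. Also $\oM^\gp_{X/Y,\bar x_0}=\ZZ^r$, so $r(x_0)=r$.

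Let $(U,u_0)\to(X,x_0)$ be a smooth neighborhood of relative dimension $d$ with an injective regular chart $P\to Q$. Choose $q_1,\dots,q_r\in Q$ lifting the basis of $\NN^r\subset\oM_{U,\bar u_0}$. Shrinking $U$, we may assume that it is affine and that $q_i$ maps to $v_it_i$ in $M_U$, with $v_i\in\cO(U)^\times$. The $q_i$ map to a basis under $\Lambda\to\ZZ^r$, so they are independent in $\Lambda\otimes k(u)$ for every $u\in U$. By Theorem~\ref{pointth}(2), the forms $d(v_it_i)$ are therefore independent in $\Omega_{U/A}\otimes k(u)$ at every point $u$ where all $t_i$ are invertible.

By finite presentation there are an integer $N$, an open subscheme $W\subset W_N$ containing the image of $X$, and a smooth $U_N\to W$ of relative dimension $d$, such that $U=U_N\times_WX$ and the $v_i$ come from $U_N$. The image of $U$ in $X$ is open and nonempty, so it contains $x_n$ for some $n>N$. Let $u\in U$ lie over $x_n$. The map $X\to W_N$ factors through $\varphi_n$, whose differential vanishes at $a_n$. Hence the map
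\[
\Omega_{U_N/A}\otimes k(u)\to\Omega_{U/A}\otimes k(u)
\]
factors through $\Omega_{U_N/W}\otimes k(u)$, which has dimension $d$. Its image contains the $r$ independent forms $d(v_it_i)$. Thus $d\ge r$. \qed

\begin{remark}
In these examples no \'etale neighborhood of $x_0$ has a strict regular $Y$-morphism to a log smooth $Y$-scheme, since Kato's criterion would then produce an injective regular chart. So the factorization in \cite[Corollary~5.2.10(1)]{MT} must also be understood at the point $x$, and not on a neighborhood of it.
\end{remark}

\end{document}
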